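\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{Nonlinear stability of compacton domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that topological compactons of $k$-field theories, extended to planar domain walls, survive small perturbations under the full nonlinear evolution. The field stays exactly in the vacuum outside a layer of almost constant thickness. The result covers every power-like kinetic term and every potential with power-like zeros that admits a compacton. If the wall has $d\ge3$ space dimensions, smooth perturbations of size $\eps$ supported inside it give global solutions which relax to the flat wall. For $d=2,1,0$ the solutions exist at least up to the times $e^{c_0/\eps}$, $c_0/\eps^2$ and $c_0/\eps$. For $d=2$ they are global if the fluctuation masses obey a non-resonance condition.

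As an example, we verify this condition for the quartic $\phi^4$ model. Its compacton wall in $(3+1)$ dimensions is therefore asymptotically stable.
\end{abstract}

\section{Introduction}

The subject of this paper is the time evolution of {\it compactons}, solitons which coincide with the vacuum beyond a finite distance from their centre.

Compactons were first found in generalized KdV equations \cite{RH}, and later as topological defects in models with $V$-shaped potentials \cite{Ar}. Adam, S\'anchez-Guill\'en and Wereszczy\'nski \cite{ASW} showed that a non-standard kinetic term produces them for smooth potentials too. Their main example is a domain wall of the quartic $\phi^4$ model, embedded in a $(3+1)$ dimensional Skyrme-type theory, and they established its linear stability. Bazeia, Losano and Menezes \cite{BLM} factorized the fluctuation operator for power-like kinetic terms and reduced the quartic case to a P\"oschl--Teller problem. In \cite{AGSW} the same wall was proposed as a thick brane in $(4+1)$ dimensions, because linear perturbations cannot propagate outside it. Gravity was included in \cite{AGKSW}.

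These stability results are all linear, and the evolution of the full system was raised as a problem in \cite{AGSW}. The linearization is least reliable at the edge of the compacton. There the background gradient vanishes, the equation loses its principal part, and the edge itself can move. To our knowledge, even short-time existence for general perturbations which reach the edge has not been proved in these models.

Nonlinear theorems are available for neighbouring problems. For the standard $\phi^4$ kink, asymptotic stability is known in three space dimensions \cite{Cu}, and for odd perturbations in one \cite{KMM} and two \cite{CY}. That equation is semilinear and has no free boundary. For degenerate KdV equations there is a local existence theory \cite{GHM}. Quasilinear wave systems with null forms have small global solutions on $\R^{1+3}\times S^1$ \cite{HS} and on $\R^{1+2}\times S^1$ \cite{HTY}, where the compact direction has neither a boundary nor a degeneracy.

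Here we show that stability and confinement of compacton walls hold for the nonlinear equation. In particular, the wall of \cite{ASW} and the flat-space brane of \cite{AGSW} are asymptotically stable in the scalar theory, under small smooth perturbations supported inside the wall.

The proof borrows several known tools. The edges are fixed by a partial hodograph transformation \cite{KN}, as in the elliptic Alt--Phillips problem \cite{CT}. Estimating tangential derivatives first and then applying Hardy-type inequalities is the strategy used for gases bounded by vacuum \cite{JM,CS}. Decay comes from a foliation by hyperboloids \cite{Kl,Ta,LM}. The borderline dimension is treated by a normal form \cite{Sh,DFX}. What lets us combine these tools is that, with the normal pressure as an unknown, the equation becomes a symmetric hyperbolic system whose singular part is one fixed linear operator.

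Section 2 derives this system. Section 3 states the theorem and proves it, except for global existence in $(3+1)$ dimensions. That case and the examples are treated in Section 4. Section 5 gives the conclusions, and the Appendix contains some auxiliary facts.

\section{Compacton walls in level set coordinates}

\subsection{Models}

We use coordinates $(t,x,z)$ with $x\in\R^d$, $d\ge0$, and signature $(+,-,\dots,-)$. The Lagrangians are those of \cite{ASW},
\begin{equation}\label{model}
L=|\xi_\nu\xi^\nu|^{p/2-1}\,\xi_\mu\xi^\mu-U(\xi),\qquad p>1,
\end{equation}
with the field equation
\begin{equation}\label{field}
p\,\partial_\mu\big(|\xi_\nu\xi^\nu|^{p/2-1}\xi^\mu\big)+U'(\xi)=0 .
\end{equation}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The potential is smooth and positive between two vacua $\xi_-<\xi_+$. Near them we assume
\begin{equation}\label{pot}
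U\asymp|\xi-\xi_\pm|^{\alpha_\pm},\qquad |U'|\lesssim|\xi-\xi_\pm|^{\alpha_\pm-1},\qquad 0<\alpha_\pm<p .
\end{equation}
For $\alpha_\pm\le1$ we use the customary convention $U'(\xi_\pm)=0$.

The static wall $\xi_c(z)$ is the increasing solution of the Bogomolny equation $(p-1)(\xi_c')^p=U(\xi_c)$. The condition $\alpha_\pm<p$ says exactly that it reaches the vacua at finite points $y_\pm$. We set
\[
J=(y_-,y_+),\qquad W(y)=\xi_c'(y)^p,\qquad c=\sqrt{p-1}.
\]
Let $r$ be the distance to the nearer end of $J$. Then $r\asymp|\xi_c-\xi_\pm|^{1-\alpha_\pm/p}$ near that end, and hence
\begin{equation}\label{weight}
W\asymp r^{k_\pm},\qquad k_\pm=\frac{p\,\alpha_\pm}{p-\alpha_\pm}>0 .
\end{equation}
We fix an integer $\kappa\ge\max k_\pm$.

\subsection{The field equation becomes an equation on a fixed layer}

We describe a perturbed wall by the displacement $h(t,x,y)$ of its level sets:
\begin{equation}\label{hodo}
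\xi(t,x,y+h)=\xi_c(y)\ \ (y\in J),\qquad
\xi=\xi_\pm\ \ \text{for}\ \pm\big(z-y_\pm-h(t,x,y_\pm)\big)\ge0 .
\end{equation}
Put
\[
q=|\nabla_xh|^2-h_t^2,\qquad \gamma=\frac{\sqrt{1+q}}{1+h_y}.
\]
We call $h$ {\it regular} if the following hold:
\begin{itemize}
\item[i)] $1+h_y>0$ and $1+q>0$, up to the edges;
\item[ii)] $h$ is $C^2$ for $y\in J$, and $h$, $\partial h$, $\partial_{t,x}\partial h$ are continuous up to the edges;
\item[iii)] $h$ has compact support in $x$ on bounded time intervals.
\end{itemize}

Inside the wall $\xi_\mu\xi^\mu=-(\xi_c'\gamma)^2$, so that
\[
-L\,dz=W\big[(1+q)^{p/2}(1+h_y)^{1-p}+(p-1)(1+h_y)\big]dy .
\]
The derivative of the bracket with respect to $h_y$ is $p\sigma$, where
\[
\sigma=\frac{p-1}{p}(1-\gamma^p)
\]
measures the normal pressure. Write $\gamma^{p-1}=S(\sigma)$. Then $S'=-1/\gamma$, $S(0)=1$, $S'(0)=-1$ and $S''(0)=-c^{-2}$. With $u_0=h_t$ and $u=\nabla_xh$, define
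\begin{equation}\label{K}
K(u_0,u,\sigma)=S(\sigma)\sqrt{1-u_0^2+|u|^2}+\sigma .
\end{equation}
Subscripts $0,i,\sigma$ on $K$ denote derivatives with respect to $u_0,u_i,\sigma$. The Euler--Lagrange equation for $h$ and the definition of $\sigma$ now read
\begin{equation}\label{eq}
\partial_tK_0+\partial_iK_i+\delta\sigma=G,\qquad h_y=-K_\sigma,\qquad \delta f:=W^{-1}\partial_y(Wf),
\end{equation}
with $G=0$. The source $G$ is included for later use.

Since $\xi_z>0$ inside the wall, variations of $h$ and of $\xi$ correspond to each other there. So (\ref{eq}) is equivalent to (\ref{field}) in the interior.

For regular $h$ the edges impose no further condition. Indeed, $\partial\xi=O(\xi_c'(y))$, so $\xi$ is $C^1$ and the current in (\ref{field}) tends to zero at the edges. Also $U'(\xi)=O(r^{p(\alpha_\pm-1)/(p-\alpha_\pm)})$, and this exponent exceeds $-1$. Integration by parts therefore leaves no boundary term, and (\ref{field}) holds in all of space-time in the sense of distributions. We call such a $\xi$ a {\it wall solution}.

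\subsection{The equation is symmetric hyperbolic}

Expand the first equation in (\ref{eq}), differentiate the second in time, and use $\partial_tu=\nabla u_0$. This gives
\begin{equation}\label{sym}
\begin{aligned}
-K_{00}\partial_tu_0-K_{0\sigma}\partial_t\sigma-2K_{0i}\partial_iu_0-K_{i\sigma}\partial_i\sigma-K_{ij}\partial_iu_j&=\delta\sigma-G,\\
-K_{0\sigma}\partial_tu_0-K_{\sigma\sigma}\partial_t\sigma-K_{i\sigma}\partial_iu_0&=\partial_yu_0,\\
K_{ij}(\partial_tu_j-\partial_ju_0)&=0 .
\end{aligned}
\end{equation}
The matrices on the left are symmetric. At the origin, the matrix multiplying $\partial_t(u_0,\sigma,u)$ is $\mathrm{diag}(1,c^{-2},1,\dots,1)$. All $y$ derivatives are on the right, where they enter linearly.

\medskip\noindent{\bf Lemma 1.} {\it Let two regular solutions of (\ref{eq}) have the same initial data and source. If $|\partial h|$ is sufficiently small for one of them, they coincide.}

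\medskip\noindent{\it Proof.} If they agree at some time, both have small gradient for a short time afterwards. Subtract the two systems (\ref{sym}), multiply by $W$ times the difference of the unknowns, and integrate. The right-hand sides give the $y$ derivative of $W$ times a bounded function. This integrates to zero because $W(y_\pm)=0$. Gronwall's inequality shows that the difference vanishes on that short interval. Agreement is also a closed condition in time. \qed

\subsection{The transverse operator controls the field at the edges}

In $L^2_W=L^2(J,W\,dy)$, give $\partial_y$ its maximal domain and define $\delta=-\partial_y^{\,*}$. Testing against functions smooth on $\bar J$ shows that $Ws\to0$ at both ends for every $s$ in the domain of $\delta$. The operator
\[
\D(P,s)=(c\,\delta s,\ c\,\partial_yP)
\]
is skew-adjoint. Let $\|\cdot\|_\theta$ be the norm of $L^2(J,W^\theta dy)$.

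\medskip\noindent{\bf Lemma 2.} {\it For $F$ in the domain of $\D$ and $1/\kappa\le\theta\le1$,}
\begin{equation}\label{edge}
\|F\|_{\theta-1/\kappa}\lesssim\|F\|_\theta+\|\D F\|_\theta,\qquad \sup_J|F|\lesssim\|F\|_0+\|\D F\|_0 .
\end{equation}

\noindent{\it Proof.} Let $0\le\theta\le1$. Away from the ends we use the one-dimensional Sobolev inequality. Near an end, where $W\asymp r^k$, integrate $\partial_yP$ from an interior point $r_0$ and $\partial_y(Ws)$ from the end. The Cauchy--Schwarz inequality gives
\[
|P(r)-P(r_0)|\lesssim\|\partial_yP\|_\theta\Big(\int_r^{r_0}\rho^{-k\theta}d\rho\Big)^{1/2},\qquad
|s(r)|\lesssim r^{-k}\|\delta s\|_\theta\Big(\int_0^r\rho^{2k-k\theta}d\rho\Big)^{1/2}.
\]
For $\theta=0$ both expressions are bounded. In general, $|F|^2$ is at most a constant times $(1+r^{1-k\theta})|\log r|\,(\|F\|_\theta+\|\D F\|_\theta)^2$. This is integrable against $r^{k(\theta-1/\kappa)}$ when $\theta\ge1/\kappa$, since $k\le\kappa$. \qed

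\medskip
By Lemma 2 and Rellich's theorem, $-c^2\delta\,\partial_y$ has compact resolvent. Let $e_j$ be an orthonormal basis of real eigenfunctions, with eigenvalues $m_j^2$ and
\[
0=m_0<m_1\le m_2\le\dots
\]
The $m_j$ are the masses of the linear fluctuations, and the constant $e_0$ is the translation mode. Since $\ker\delta=0$, the functions $f_j=c\,e_j'/m_j$, $j\ge1$, form a second orthonormal basis. They satisfy $c\,\delta f_j=-m_je_j$. We put $f_0=0$.

Let $\Pi_\Lambda$ be the projection on the modes with $m_j\le\Lambda$. It uses the $f_j$ for the variable $s$ and the $e_j$ for all other variables. Applying Lemma 2 $\kappa+1$ times gives, for $\Lambda\ge1$,
\begin{equation}\label{bern}
\sup_J|\Pi_\Lambda F|\lesssim\Lambda^{\kappa+1}\|F\|_1,\qquad \#\{j:m_j\le\Lambda\}\lesssim\Lambda^{2\kappa+2}.
\end{equation}
For the second bound, note that the first implies $\sum_{m_j\le\Lambda}e_j(y)^2\lesssim\Lambda^{2\kappa+2}$, and integrate against $W$.

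Call a triple $(i,j,l)$ {\it coupled} if $\int Wf_ie_je_l\,dy\neq0$ or $\int Wf_if_jf_l\,dy\ne0$. The compacton is {\it non-resonant} if there are constants $a_1,a_2>0$ such that
\begin{equation}\label{NR}
|m_i\pm m_j\pm m_l|\ge a_1(1+m_i+m_j+m_l)^{-a_2}
\end{equation}
for all coupled triples and all choices of signs.

\section{Nonlinear stability}

\subsection{Main result}

\noindent{\bf Theorem.} {\it Assume (\ref{pot}) and fix a compact set $\mathcal K\subset\R^d\times J$. There are an integer $k_0$ and constants $\eps_0,c_0,C>0$ with the following property. Let $v_0,v_1$ be smooth and supported in $\mathcal K$, with $\eps=\|v_0\|_{C^{k_0}}+\|v_1\|_{C^{k_0}}\le\eps_0$. Then (\ref{field}) with the data
\[
\xi|_{t=0}=\xi_c+v_0,\qquad \xi_t|_{t=0}=v_1
\]
has a unique wall solution for $0\le t<T$, where
\[
T=\begin{cases}
\infty & d\ge3,\\
\infty & d=2,\ \text{non-resonant compacton},\\
e^{c_0/\eps}& d=2,\ \text{any compacton},\\
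c_0/\eps^{2}& d=1,\\
c_0/\eps& d=0 .
\end{cases}
\]
Throughout this interval $|h_y|\le C\eps$. Hence $\xi$ equals its vacuum values outside a layer of thickness $(1+O(\eps))|J|$. For $d\ge2$,
\begin{equation}\label{decay}
\sup_{x,y}\big(|h|+|h_y|\big)+\sup_{x,z}|\xi-\xi_c|\le C\eps\,\frac{\log(2+t)}{(1+t)^{(d-1)/2}} .
\end{equation}
The compacton of the quartic $\phi^4$ model is non-resonant.}

\medskip
No symmetry of the perturbation is assumed. Up to the logarithm, (\ref{decay}) is the decay rate of a free wave on the wall.

We begin by replacing the data by a source. On $\mathcal K$ the slope $\xi_c'$ is bounded below. The data for $h$ are therefore smooth, supported in $\mathcal K$ and of size $O(\eps)$. Near $\mathcal K$, (\ref{eq}) is a quasilinear, strictly hyperbolic wave equation with smooth coefficients. By the classical local theory \cite{Ho} it has a smooth solution $h_{\rm loc}$ for a fixed short time $t_1$. This solution is supported in a fixed compact subset of $\R^d\times J$, and it is $O(\eps)$ in any prescribed $C^k$ norm if $k_0$ is large.

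Shift the initial time to a fixed $t_0$ so large that the support of $h_{\rm loc}$ lies in the cone
\[
\mathcal C=\{t-|x|\ge2\}.
\]
Let $\chi(t)$ be smooth, zero for $t\le t_0+t_1/4$, and one for $t\ge t_0+t_1/2$. Then $\chi h_{\rm loc}$ solves (\ref{eq}) with a smooth source $G=O(\eps)$, compactly supported in $\mathcal C\times J$. It remains to solve this forced problem with $h=0$ in the past.

\subsection{Hyperboloidal variables}

Put $\tau=\sqrt{t^2-|x|^2}$ and $\omega=x/\tau$. The surfaces of constant $\tau$ are copies of the unit hyperbolic space $\HH^d$, scaled by $\tau$. From now on $\nabla$ is the covariant derivative on $\HH^d$. On $\mathcal C$ we have $2\le\tau\le t\le\tau^2/2$. The function $K$ is Lorentz invariant, so with $u_0=\partial_\tau h$ and $u=\tau^{-1}\nabla h$, (\ref{eq}) becomes
\begin{equation}\label{milne}
\tau^{-d}\partial_\tau(\tau^dK_0)+\tau^{-1}\nabla_iK_i+\delta\sigma=G,\qquad h_y=-K_\sigma .
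\end{equation}
Set $w=\tau^{d/2}h$ and
\[
\Psi=(P,s,\zeta,\eta),\qquad P=\partial_\tau w,\quad s=\tau^{d/2}\sigma/c,\quad \eta=w/\tau,\quad\zeta=\nabla\eta .
\]
Then $(u_0,u,\sigma)=\tau^{-d/2}(P-\tfrac d2\eta,\ \zeta,\ cs)$. For $d=0$ the space $\HH^0$ is a point, and $\zeta,\eta$ are omitted. The equations for $\Psi$ are
\begin{equation}\label{rows}
\begin{aligned}
-\tau^{-d/2}\partial_\tau(\tau^dK_0)-\tau^{d/2-1}\nabla_iK_i&=c\,\delta s-\tau^{d/2}G,\\
-c\,\partial_\tau(\tau^{d/2}K_\sigma)&=c\,\partial_yP,\\
K_{ij}\big(\partial_\tau\zeta_j+\tau^{-1}\zeta_j-\tau^{-1}\nabla_jP\big)&=0,\\
\partial_\tau\eta+\tau^{-1}(\eta-P)&=0 .
\end{aligned}
\end{equation}
Conversely, take a solution of (\ref{rows}) vanishing at $\tau=1$ and put $w=\int_1^\tau P$. Integrating the last three rows gives $\eta=w/\tau$, $\zeta=\nabla\eta$ and $h_y=-K_\sigma$. Thus it solves (\ref{milne}).

In the first two rows, carry out the differentiations and eliminate $\partial_\tau\zeta$, $\partial_\tau\eta$ and $\nabla\eta$. The terms with derivatives of $\Psi$ are then those of (\ref{sym}), with $(u_0,\sigma,u,\partial_t,\partial_i)$ replaced by $(P,cs,\zeta,\partial_\tau,\tau^{-1}\nabla_i)$ and the second row multiplied by $c$. All other terms on the left carry a factor $\tau^{-1}$. Since $K_0$ and $K_\sigma$ vanish at the origin, these terms are smooth functions of $\tau^{-d/2}\Psi$ multiplied by $\tau^{-1}\Psi$.

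The system therefore has the form $\mathcal L_\Psi\Psi=\G$, where $\G=(-\tau^{d/2}G,0,0,0)$ and
\begin{equation}\label{LV}
\mathcal L_V=A^0(\Theta)\partial_\tau+\tau^{-1}\big(A^i(\Theta)\nabla_i+B(\Theta)\big)-\D,\qquad \Theta=\tau^{-d/2}V .
\end{equation}
Here $\D$ is zero on $\zeta$ and $\eta$. The coefficients are smooth, rotation covariant functions of small $\Theta$. The matrices $A^0,A^i$ are symmetric, and $A^0(0)=1$. The last two rows of $\mathcal L_V$ are those of (\ref{rows}), with $K_{ij}$ evaluated at $\Theta$. Explicitly, $\mathcal L_0\Psi=0$ reads
\begin{equation}\label{free}
\partial_\tau P=c\,\delta s+\frac{\nabla_i\zeta_i+\beta\eta}{\tau},\quad
\partial_\tau s=c\,\partial_yP,\quad
\partial_\tau\zeta=\frac{\nabla P-\zeta}{\tau},\quad
\partial_\tau\eta=\frac{P-\eta}{\tau},
\end{equation}
where
\[
\beta=\frac{d(d-2)}4=b^2-\frac14,\qquad b=\frac{d-1}2 .
\]
For $d\ge1$ we shall use the spectral bound on $\HH^d$ \cite{McK},
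\begin{equation}\label{mckean}
\|\nabla f\|_{L^2}^2\ge b^2\|f\|_{L^2}^2 .
\end{equation}
It implies $\|\nabla f\|^2-\beta\|f\|^2\asymp\|\nabla f\|^2+\|f\|^2$.

\subsection{Linear estimates}

Let $L_i=t\partial_i+x^i\partial_t$ be the boosts, acting on tensors by the Lie derivative. They are Killing fields of $\HH^d$ and commute with $\partial_\tau$, $\nabla$ and $\D$. Let $\Gamma^I$ denote a word of length $|I|$ in $\partial_\tau,L_1,\dots,L_d$, and put
\[
|\Psi|_k=\sum_{|I|\le k}|\Gamma^I\Psi| .
\]
No $y$ derivative is ever commuted with the equation. The Appendix shows that, for tensors $F$ and scalars $f$,
\begin{equation}\label{hyp}
|\nabla F|\lesssim|F|+\sum_i|L_iF|,\qquad
|f|\lesssim(\tau/t)^{b}\sum_{|I|\le[d/2]+1}\|L^If\|_{L^2(\HH^d)} .
\end{equation}

Unless indicated otherwise, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\HH^d\times J)$ with weight $W$. Define the nondecreasing functions of $\tau$
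\begin{gather*}
[\Psi]_{k,\theta}=\sup_{\tau'\le\tau}\big\|W^{\theta/2}|\Psi|_k\big\|_{L^2(\HH^d\times J)},\qquad
[\Psi]_{k,*}=\sup_{\tau'\le\tau,\ y\in J}\big\||\Psi|_k\big\|_{L^2(\HH^d)},\\
E_k=[\Psi]_{k,1},\qquad
Y_k[\Psi]=\sum_{j=0}^{\kappa}[\Psi]_{k-2j,\,1-j/\kappa}+[\Psi]_{k-2\kappa-2,\,*}\,.
\end{gather*}
Thus $Y_k$ trades tangential derivatives for powers of the weight. We fix
\[
\ell=2\kappa+d+4,\qquad n=2\ell+2,\qquad N_1=n+\ell,\qquad N=2n=N_1+\ell+2 .
\]

Let $\mathcal S$ be the class of fields on $\tau\ge1$ which are supported in $\mathcal C$, satisfy $\zeta=\nabla\eta$, and have all $\Gamma$ derivatives bounded on bounded $\tau$ intervals. For such fields (\ref{hyp}) gives
\begin{equation}\label{point}
|\Psi|_{k-\ell}\lesssim(\tau/t)^{b}\,Y_k[\Psi],\qquad\text{in particular}\quad|\Psi|_n\lesssim Y_{N_1}[\Psi].
\end{equation}

\medskip\noindent{\bf Lemma 3.} {\it Let $V\in\mathcal S$, with $Y_{N_1}[V]$ sufficiently small. Then $\mathcal L_V\Psi=\G$ has a solution $\Psi\in\mathcal S$. For $k=N_1$ and $k=N$ it satisfies}
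\begin{align}
Y_k[\Psi]&\lesssim\eps+E_k+Y_{N_1}[\Psi]\,Y_k[V],\label{rec}\\
E_k&\lesssim\eps+\int_1^\tau\Big(\tau'^{-2}E_k+\tau'^{-d/2}\big(Y_{N_1}[V]E_k+Y_{N_1}[\Psi]Y_k[V]\big)\Big)d\tau' .\label{en}
\end{align}

\noindent{\it Proof.} Solvability is shown in the Appendix. For $|I|\le k\le2n$, the field $\Psi_I=\Gamma^I\Psi$ satisfies $\mathcal L_V\Psi_I=\Gamma^I\G+R_I$, with
\begin{equation}\label{comm}
|R_I|\lesssim(\tau^{-2}+|\Theta|_n)|\Psi|_k+|\Theta|_k|\Psi|_n .
\end{equation}
To see this, split each coefficient into its value at $\Theta=0$ and a remainder. The first part contributes only when $\partial_\tau$ falls on $\tau^{-1}$. In each term coming from the remainder, every factor carries at most $k$ derivatives, and at most one factor carries more than $n$. The derivative $\nabla$ is estimated by (\ref{hyp}). Note also that $|\Theta|_k\lesssim\tau^{-d/2}|V|_k$.

\smallskip
{\it Proof of (\ref{rec}).} Solving the commuted equation for the term with $\D$ gives
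\begin{equation}\label{normal}
|\D\Psi|_{k'-1}\lesssim|\Psi|_{k'}+|\Psi|_n|V|_{k'}+|\G|_{k'},\qquad k'\le2n .
\end{equation}
The last row of the system gives $\tau\eta=\int_1^\tau P$, and we have $\zeta=\nabla\eta$. Hence
\begin{equation}\label{aver}
|\eta|_{k'-1}+|\zeta|_{k'-2}\lesssim|P|_{k'-1}+\tau^{-1}\int_1^\tau|P|_{k'-1}\,d\tau' .
\end{equation}
Take $k'=k-2j$ and $\theta=1-j/\kappa$. Lemma 2 and (\ref{normal}) bound $k'-1$ derivatives of $(P,s)$ with the weight exponent $\theta-1/\kappa$, or in the norm $*$ if $j=\kappa$. Then (\ref{aver}) bounds $k'-2$ derivatives of $(\zeta,\eta)$ in the same norm. So each term of $Y_k[\Psi]$ is bounded, up to a constant, by the preceding term plus $\eps+Y_{N_1}[\Psi]Y_k[V]$. The first term is $E_k$.

\smallskip
{\it Proof of (\ref{en}).} Put
\[
\E_I=\langle A^0\Psi_I,\Psi_I\rangle-(1+\beta)\|\eta_I\|^2 .
\]
At $\Theta=0$ this is $\|P_I\|^2+\|s_I\|^2+\|\nabla\eta_I\|^2-\beta\|\eta_I\|^2$. By (\ref{mckean}), $\E_I\asymp\|\Psi_I\|^2$ for small $\Theta$. The skew-adjointness of $\D$ and the explicit form (\ref{free}) give
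\begin{equation}\label{ident}
\begin{aligned}
\tfrac12\partial_\tau\E_I={}&-\tau^{-1}\big(\|\nabla\eta_I\|^2-\beta\|\eta_I\|^2\big)\\
&+\Big\langle\Big(\tfrac12\partial_\tau A^0+\tfrac1{2\tau}\nabla_iA^i-\tfrac1\tau\big(B-B(0)\big)\Big)\Psi_I,\Psi_I\Big\rangle\\
&+\langle R_I+\Gamma^I\G,\Psi_I\rangle-(1+\beta)\langle R_I^\eta,\eta_I\rangle .
\end{aligned}
\end{equation}
Here $R_I^\eta=O(\tau^{-2}|\Psi|_k)$ is the last component of $R_I$. The first line is nonpositive by (\ref{mckean}). The matrix in the second line is $O(|\Theta|_1)$. The third line is controlled by (\ref{comm}). Sum over $|I|\le k$, divide by the square root of the energy and integrate. This gives (\ref{en}). \qed

\subsection{Existence}

Define $\Psi^{(0)}=0$ and $\mathcal L_{\Psi^{(i)}}\Psi^{(i+1)}=\G$. Suppose that $V=\Psi^{(i)}$ satisfies $Y_{N_1}[V]\le M\eps$ with $M\eps$ small, and let $\Psi=\Psi^{(i+1)}$. For $k=N_1$ the last term of (\ref{rec}) can be absorbed, so $Y_{N_1}[\Psi]\lesssim\eps+E_{N_1}$. Then (\ref{en}) and Gronwall's inequality give
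\begin{equation}\label{gron}
Y_{N_1}[\Psi](\tau)\le C_1\eps\,\exp\Big(C_1M\eps\int_1^\tau\tau'^{-d/2}d\tau'\Big),
\end{equation}
with $C_1$ independent of $M$. Choose $M=2C_1$. The bound $Y_{N_1}\le M\eps$ then holds for all iterates on $[1,T)$, provided $\eps\int_1^T\tau^{-d/2}d\tau$ is below a small constant. This yields all the times in the theorem except $T=\infty$ for $d=2$, for which the same bound is proved in Section 4.

The difference $F_i=\Psi^{(i+1)}-\Psi^{(i)}$ satisfies $|\mathcal L_{\Psi^{(i)}}F_i|\lesssim|F_{i-1}|$. On each bounded interval the energy $\langle A^0F_i,F_i\rangle$ therefore gives $\|F_i(\tau)\|\le C\int_1^\tau\|F_{i-1}\|\,d\tau'$. Hence the iterates converge in the norm $\|\cdot\|$, locally uniformly in $\tau$. The limit inherits the bound on $Y_{N_1}$, and it solves (\ref{rows}) because $\D$ is closed.

By (\ref{point}) and (\ref{normal}), $|\Psi|_n$ and $|\D\Psi|_{n-1}$ are $O(\eps)$. For $|I|<n$ it follows that $\Gamma^IP$ is Lipschitz in $y$, while $\Gamma^Is$ is locally Lipschitz in $y$ and $O(r)$ at the edges. Together with $h_y=-K_\sigma$ and the equation for $\delta\sigma$, this shows that $h$ is regular and that $h_y=O(\eps)$.

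Since $\tau\le t$, the function $h$, extended by zero outside $\mathcal C$, is defined for all $t<T$. Its Cartesian derivatives obey
\[
|\partial_{t,x}h|\lesssim\eps\,(t/\tau)\,\tau^{-d/2}\lesssim\eps\,\tau^{1-d/2},
\]
which is small in all cases by the choice of $T$. By Lemma 1, $h=\chi h_{\rm loc}$ for $t\le t_0+t_1$. So $h$ continues $h_{\rm loc}$ to a solution of the original Cauchy problem. Lemma 1 also gives its uniqueness.

\subsection{Decay}

Let $d\ge2$, and let a bar denote the average over $J$ with weight $W$. By (\ref{point}),
\[
|h-\bar h|+|h_y|\lesssim\sup_y|K_\sigma|\lesssim\eps\,\tau^{-d/2}(\tau/t)^b\le\eps\,t^{-b}.
\]
It remains to estimate the mean position $\bar h$. Put
\[
\lambda=\log\tau,\qquad X=\tau^b\bar h,\qquad Z=bX-\tau^{b+1}\bar K_0,\qquad Q_0=K_0+u_0,\qquad Q_i=K_i-u_i .
\]
Averaging (\ref{milne}) removes $\delta\sigma$. With $\Delta$ the Laplacian of $\HH^d$, the result is
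\[
\partial_\lambda X=Z+\tau^{b+1}\bar Q_0,\qquad
\partial_\lambda Z=(\Delta+b^2)X+\tau^{b+1}\big(b\bar Q_0+\nabla_i\bar Q_i\big)-\tau^{b+2}\bar G .
\]
The $Q$'s vanish to second order. Hence the terms containing them are $O(\eps^2\tau^{b+1-d})=O(\eps^2e^{-b\lambda})$ in $L^2(\HH^d)$, also after applying up to $[d/2]+2$ boosts. This is integrable in $\lambda$, because $b>0$.

By (\ref{mckean}) the energy $\|Z\|^2+\|\nabla X\|^2-b^2\|X\|^2$ dominates $\|Z\|^2$, and the homogeneous equations conserve it. So it stays $O(\eps^2)$. Therefore $\|Z\|\lesssim\eps$ and $\|X\|\lesssim\eps(1+\lambda)$. The same holds for $L^IX$ with $|I|\le[d/2]+1$. Now (\ref{hyp}) gives
\[
|\bar h|\lesssim\eps\,t^{-b}(1+\log\tau).
\]
Finally, (\ref{hodo}) implies $|\xi-\xi_c|\le\sup\xi_c'\cdot\sup|h|$. This proves (\ref{decay}).

\section{Domain walls in (3+1) dimensions}

\subsection{Non-resonant walls exist for all times}

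For $d=2$ the integral in (\ref{gron}) diverges logarithmically. We show that under (\ref{NR}) the terms responsible for this oscillate. More precisely, we prove by induction that all iterates satisfy
\begin{equation}\label{ind}
Y_{N_1}\le M\eps,\qquad Y_N\le M\eps\,\tau^\nu\qquad(\tau\ge1).
\end{equation}
The constants are chosen in this order: first a small $\nu>0$ depending only on the model, then $M$, then $\eps_0$. Constants in $\lesssim$ are independent of $M$, while those in $O(\cdot)$ may depend on it. Assume (\ref{ind}) for the iterate $V$ and its predecessors, and let $\Psi$ be the next iterate.

\medskip\noindent{\it Step 1: crude bounds.} For small $\eps$, (\ref{gron}) gives $Y_{N_1}[\Psi]\lesssim\eps\tau^\nu$. Then (\ref{en}) and (\ref{rec}) with $k=N$ give $Y_N[\Psi]\lesssim\eps\tau^{2\nu}$. Since $N=N_1+\ell+2$, all $\Gamma$ derivatives of $V$ and $\Psi$ up to order $N_1+2$ are $O(\eps\tau^{2\nu})$, both in $\|\cdot\|$ and uniformly.

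Let $F$ be $\Gamma^{I'}V$ or $\Gamma^{I'}\Psi$ with $|I'|\le N_1+1$. Both $V$ and $\Psi$ solve equations of the form (\ref{LV}), unless $V=0$. Hence
\begin{equation}\label{osc}
\|\partial_\tau F-\D F\|=O(\eps\tau^{4\nu-1}),\qquad\|\D F\|=O(\eps\tau^{4\nu}).
\end{equation}

Next let $\mathcal R=\partial_\tau s-c\,\partial_yP$, which is a component of the first expression in (\ref{osc}). From $\tau\eta=\int_1^\tau P$ we get
\[
c\,\partial_y\eta=\tau^{-1}\Big(s-\int_1^\tau\mathcal R\,d\tau'\Big).
\]
Apply $\Gamma$ derivatives, and use $\zeta=\nabla\eta$ and $\|(1-\Pi_0)f\|\le(c/m_1)\|\partial_yf\|$. For $|I'|\le N_1$, the last two components of $F$ then satisfy
\begin{equation}\label{flat}
\|(1-\Pi_0)\eta_F\|+\|(1-\Pi_0)\zeta_F\|=O(\eps\tau^{4\nu-1}).
\end{equation}

\medskip\noindent{\it Step 2: the critical terms.} Fix $|I|\le N_1$ and return to (\ref{ident}), where now $\Theta=V/\tau$. Nonlinear terms which come from $A^i$ or $B$, or which are at least quadratic in $\Theta$, carry a factor $\tau^{-2}$. Only the part of $A^0$ linear in $\Theta$ remains. By (\ref{K}) its nonzero entries are
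\[
PP:\ -\sigma,\qquad Ps,\ sP:\ -cu_0,\qquad ss:\ -c^2S'''(0)\,\sigma,\qquad\zeta\zeta:\ -\sigma,
\]
where $\sigma=cs_V/\tau$ and $u_0=(P_V-\eta_V)/\tau$. Consequently
\begin{equation}\label{crit}
\partial_\tau\E_I\le\tau^{-1}\mathcal T+C\tau^{-2}E_{N_1}^2+C\|\Gamma^I\G\|E_{N_1}+O(\eps^3\tau^{12\nu-2}),
\end{equation}
with $C$ independent of $M$. Here $\mathcal T$ is a finite linear combination, with constant coefficients, of integrals $\int WF^1F^2F^3$ over $\HH^2\times J$. Each factor is a component of some $\Gamma^{I'}V$ or $\Gamma^{I'}\Psi$ with $|I'|\le N_1$. The types of triple that occur are
\[
(s,P,P),\qquad(s,\eta,P),\qquad(s,\zeta,\zeta),\qquad(s,s,s).
\]
By (\ref{flat}) we may replace $\eta$ and $\zeta$ by $\Pi_0\eta$ and $\Pi_0\zeta$, within the error in (\ref{crit}).

\medskip\noindent{\it Step 3: normal form.} Work on an interval $[\tau_0,2\tau_0]$ and fix $\Lambda\ge1$. Replace $F^1$, $F^2$, $F^3$ successively by $\Pi_\Lambda F^1$, $\Pi_\Lambda F^2$, $\Pi_{\Lambda'}F^3$, where $\Lambda'=\Lambda^{\kappa+2}$. The tails obey $\|(1-\Pi_\Lambda)F\|\le\Lambda^{-1}\|\D F\|$. In the first two replacements we estimate $F^3$ uniformly. In the third we estimate $\Pi_\Lambda F^2$ uniformly by (\ref{bern}). The total error in $\mathcal T$ is $O(\eps^3\tau_0^{12\nu}\Lambda^{-1})$.

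Now expand in modes. Introduce the amplitudes
\[
\psi_j=\int_JW\,(P_Fe_j+\mathrm i\,s_Ff_j)\,dy .
\]
They are $O(\eps\tau^{2\nu})$ in $L^2(\HH^2)$ and in $L^\infty(\HH^2)$. By (\ref{osc}),
\[
\partial_\tau\psi_j=\mathrm i\,m_j\psi_j+O(\eps\tau^{4\nu-1})\quad\text{in }L^2(\HH^2).
\]
The amplitudes of $\Pi_0\eta_F$ and $\Pi_0\zeta_F$ obey the same estimates, with frequency $m_0=0$.

The truncated $\mathcal T$ is therefore a sum of integrals $\mathcal M$, over $\HH^2$, of products of three amplitudes or their conjugates. Only coupled triples occur. Each such integral satisfies
\[
\mathcal M=O(\eps^3\tau^{12\nu}),\qquad\partial_\tau\mathcal M=\mathrm i\,\Omega\mathcal M+O(\eps^3\tau^{12\nu-1}),\qquad\Omega=\pm m_i\pm m_j\pm m_l .
\]
Integration by parts over any subinterval of $[\tau_0,2\tau_0]$ gives
\[
\int\tau^{-1}\mathcal M\,d\tau=O\big(|\Omega|^{-1}\eps^3\tau_0^{12\nu-1}\big).
\]
By (\ref{bern}) and (\ref{NR}), the number of terms, their coefficients and $|\Omega|^{-1}$ are bounded by fixed powers of $\Lambda$. So there is an exponent $D>0$, depending only on $\kappa$ and $a_2$, such that
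\[
\int\tau^{-1}\mathcal T\,d\tau=O\Big(\eps^3\tau_0^{12\nu}\big(\Lambda^{-1}+\Lambda^{D}\tau_0^{-1}\big)\Big).
\]
Choose $\Lambda=\tau_0^{1/(D+1)}$ and $\nu=1/(24(D+1))$. The right-hand side becomes $O(\eps^3\tau_0^{-12\nu})$, which is summable over $\tau_0=1,2,4,\dots$

\medskip\noindent{\it Step 4: closing the induction.} Integrating (\ref{crit}) now gives
\[
E_{N_1}^2\lesssim\eps E_{N_1}+\int_1^\tau\tau'^{-2}E_{N_1}^2\,d\tau'+O(\eps^3).
\]
For small $\eps$ this implies $E_{N_1}\lesssim\eps$, and then $Y_{N_1}[\Psi]\lesssim\eps$ by (\ref{rec}). Insert this bound in (\ref{en}) with $k=N$:
\[
E_N\lesssim\eps+M\eps^2\tau^\nu+\int_1^\tau\big(\tau'^{-2}+M\eps\,\tau'^{-1}\big)E_N\,d\tau' .
\]
If $M\eps$ is small compared with $\nu$, Gronwall's inequality and (\ref{rec}) give $Y_N[\Psi]\lesssim\eps\tau^\nu$. The constants do not depend on $M$, so $\Psi$ satisfies (\ref{ind}) for a suitable $M$. Sections 3.4 and 3.5 now apply with $T=\infty$.

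\subsection{Example: the quartic $\phi^4$ model}

Consider first $U=(p-1)|1-\xi^2|^{p/2}$ for general $p$. The compacton is $\xi_c=\sin y$ on $J=(-\pi/2,\pi/2)$, and $W=\cos^py$. The eigenvalue problem is Gegenbauer's equation, equivalent to the P\"oschl--Teller problem of \cite{BLM} when $p=4$. Its solutions are
\[
e_j\propto C_j^{(p/2)}(\sin y),\qquad m_j=c\,\mu_j,\qquad\mu_j=\sqrt{j(j+p)},\qquad j=0,1,2,\dots
\]
The function $e_j$ has parity $(-1)^j$, and $f_j$ has the opposite parity. Hence a triple can be coupled only if $i+j+l$ is odd.

Order such a triple as $i\le j\le l$. As a function of a real index, $\mu$ is concave with slope at least $1$. If $i=0$, then $j\ne l$, and every combination $|\mu_i\pm\mu_j\pm\mu_l|$ is at least $1$. If $i\ge1$, only $\mu_i+\mu_j-\mu_l$ can be smaller than $\mu_1$ in modulus. Write
\[
\mu_j=j+\frac p2-\varrho_j,\qquad\varrho_j=\frac{p^2/4}{j+p/2+\mu_j}.
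\]
The $\varrho_j$ are positive and decreasing, so
\begin{equation}\label{div}
\mu_i+\mu_j-\mu_l=\Big(i+j-l+\frac p2\Big)-(\varrho_i+\varrho_j-\varrho_l),\qquad\varrho_i\le\varrho_i+\varrho_j-\varrho_l<2\varrho_1 .
\end{equation}

After rescaling the field and the coordinates, the quartic $\phi^4$ model of \cite{ASW} is the case $p=4$, $U=3(1-\xi^2)^2$. The first bracket in (\ref{div}) is then an odd integer, and $2\varrho_1=6-2\sqrt5<2$. So (\ref{div}) has modulus at least $1$ unless this bracket equals $1$, that is, unless $l=i+j+1$.

By concavity, $\mu_i+\mu_j-\mu_{i+j+1}$ increases with $i$ and with $j$. Its values at $(i,j)=(1,1)$ and $(1,2)$ are
\[
\sqrt{20}-\sqrt{21}<-0.1,\qquad\sqrt5+\sqrt{12}-\sqrt{32}>0.04 .
\]
Every other pair has $i\ge1$ and $j\ge2$, and so gives a value at least as large as the second. For all coupled triples, therefore,
\[
|m_i\pm m_j\pm m_l|\ge\sqrt3\,\big(\sqrt5+\sqrt{12}-\sqrt{32}\big)>0 .
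\]
The quartic $\phi^4$ compacton is non-resonant, and the proof of the theorem is complete. \qed

\subsection{Example: a $V$-shaped potential}

For $p=2$ the kinetic term is standard and $U=|1-\xi^2|$ is a $V$-shaped potential of the kind introduced in \cite{Ar}. The first bracket in (\ref{div}) is now an even integer, and $2\varrho_1=4-2\sqrt3<1$. Hence
\[
|\mu_i+\mu_j-\mu_l|\ge\varrho_i\ge\frac1{2i+2}.
\]
So (\ref{NR}) holds with $a_2=1$. This wall is also asymptotically stable in $(3+1)$ dimensions, in the sense of the theorem.

\section{Conclusions}

The stability of compacton walls and the confinement of their perturbations are properties of the full field equation. A small disturbance inside the wall may reach the edges and move them, but it creates no tail in the vacuum. For every compacton of the class (\ref{model}), (\ref{pot}) in $(4+1)$ or more dimensions, the wall returns to its flat shape. The same holds for the quartic $\phi^4$ wall in $(3+1)$ dimensions.

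The gradient of our solutions is spacelike or zero everywhere. The theorem therefore applies equally to the second quartic model discussed in \cite{ASW}, with kinetic term $-(\xi_\mu\xi^\mu)^2$, although its energy is unbounded below.

The result has definite limits. The initial perturbation is smooth and supported inside the wall, and uniqueness is proved among wall solutions only. Gravity and the remaining Skyrme fields are not included. For $d\le1$ we obtain long but finite times. The same is true for $d=2$ whenever (\ref{NR}) has not been verified, for instance for the quartic sine-Gordon wall. Whether singularities eventually form in these cases remains open. Half-compactons would need a further argument, since their tail adds a continuous spectrum.

\appendix
\section*{Appendix}

{\it Proof of (\ref{hyp}).} In the coordinates $\omega\in\R^d$ put $\langle\omega\rangle=\sqrt{1+|\omega|^2}=t/\tau$. Then $L_i=\langle\omega\rangle\partial_{\omega^i}$, the inverse metric is $\delta^{ij}+\omega^i\omega^j$, and the volume element is $d\omega/\langle\omega\rangle$.

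A unit tangent vector at a given point is therefore the value of a Killing field $X=\sum a^iL_i$ with constants $|a|\le1$. The trace of the square of its Lorentz generator does not depend on the frame, which gives $2|X|^2-|\nabla X|^2=2|a|^2$. So $|\nabla X|^2\le2$ at the given point. The Lie and covariant derivatives of $F$ along $X$ differ by contractions of $\nabla X$ with $F$. This proves the first inequality.

For the second, apply the Euclidean Sobolev inequality on the ball of radius $\langle\omega\rangle/2$ about $\omega$. On this ball $\langle\cdot\rangle\asymp\langle\omega\rangle$ and $\langle\omega\rangle^k|\partial^kf|\lesssim\sum_{|I|\le k}|L^If|$. Converting the measure gives $|f(\omega)|^2\lesssim\langle\omega\rangle^{1-d}\sum\|L^If\|^2_{L^2(\HH^d)}$. This is Klainerman's inequality on hyperboloids \cite{Kl,Ho}.

\medskip\noindent
{\it Solvability in Lemma 3.} First solve
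\[
\Pi_\Lambda\mathcal L_V\Psi_\Lambda=\Pi_\Lambda\G,\qquad\Psi_\Lambda=\Pi_\Lambda\Psi_\Lambda,\qquad\Psi_\Lambda|_{\tau=1}=0 .
\]
This is a finite linear symmetric hyperbolic system in $(\tau,\omega)$ with smooth coefficients, so it has a smooth solution. Outside $\mathcal C$ the system coincides with (\ref{free}), whose characteristic speeds on $\HH^d$ are at most $1/\tau$. The section of $\mathcal C$ at time $\tau$ is a geodesic ball of radius $\log(\tau/2)$, whose boundary moves with exactly this speed. Hence $\Psi_\Lambda$ is supported in $\mathcal C$.

The projection commutes with $\D$ and with all $\Gamma^I$. The energies $\langle A^0\Gamma^I\Psi_\Lambda,\Gamma^I\Psi_\Lambda\rangle$ and Gronwall's inequality therefore bound every $\|\Gamma^I\Psi_\Lambda\|$ on bounded $\tau$ intervals, uniformly in $\Lambda$. The equation then bounds $\|\D\Gamma^I\Psi_\Lambda\|$. A weak limit $\Psi$ solves $\mathcal L_V\Psi=\G$, and all $\Gamma^I\Psi$ lie in the domain of $\D$. The last two rows give $\partial_\tau(\tau\zeta)=\nabla P$ and $\partial_\tau(\tau\eta)=P$, so $\zeta=\nabla\eta$.

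Finally, all $\Gamma$ derivatives of $V$ are bounded on bounded intervals. There $|\D\Psi|_{k-1}\le C_k(V)\big(|\Psi|_k+|\G|_k\big)$ for every $k$. Applying Lemma 2 and (\ref{aver}) $\kappa+1$ times, and then (\ref{hyp}), shows that all $\Gamma^I\Psi$ are bounded. Thus $\Psi\in\mathcal S$.

\begin{thebibliography}{99}
\bibitem{RH} P. Rosenau and J. M. Hyman, Phys. Rev. Lett. {\bf 70} (1993) 564.
\bibitem{Ar} H. Arod\'z, Acta Phys. Polon. B {\bf 33} (2002) 1241, nlin/0201001.
\bibitem{ASW} C. Adam, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it $k$-defects as compactons}, J. Phys. A {\bf 40} (2007) 13625, arXiv:0705.3554.
\bibitem{BLM} D. Bazeia, L. Losano and R. Menezes, {\it First-order framework and generalized global defect solutions}, arXiv:0807.0213.
\bibitem{AGSW} C. Adam, N. Grandi, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it K fields, compactons, and thick branes}, J. Phys. A {\bf 41} (2008) 212004, arXiv:0711.3550.
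\bibitem{AGKSW} C. Adam, N. Grandi, P. Klimas, J. S\'anchez-Guill\'en and A. Wereszczy\'nski, {\it Compact self-gravitating solutions of quartic (K) fields in brane cosmology}, arXiv:0805.3278.
\bibitem{Cu} S. Cuccagna, {\it On asymptotic stability in 3D of kinks for the $\phi^4$ model}, arXiv:0801.2678.
\bibitem{KMM} M. Kowalczyk, Y. Martel and C. Mu\~noz, J. Amer. Math. Soc. {\bf 30} (2017) 769, arXiv:1506.07420.
\bibitem{CY} G. Chen and Z. Yang, {\it Asymptotic stability of the planar kink for the two-dimensional $\phi^4$ equation}, arXiv:2612.23425.
\bibitem{GHM} P. Germain, B. Harrop-Griffiths and J. Marzuola, {\it Existence and uniqueness of solutions for a quasilinear KdV equation with degenerate dispersion}, arXiv:1801.00420.
\bibitem{HS} C. Huneau and A. Stingo, {\it Global well-posedness for a system of quasilinear wave equations on a product space}, arXiv:2110.13982.
\bibitem{HTY} F. Hou, F. Tao and H. Yin, arXiv:2405.03242 and arXiv:2412.07463.
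\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa Cl. Sci. {\bf 4} (1977) 373.
\bibitem{CT} M. Carducci and G. Tortone, {\it Smoothness and stability in the Alt--Phillips problem}, arXiv:2507.10336.
\bibitem{JM} J. Jang and N. Masmoudi, Comm. Pure Appl. Math. {\bf 62} (2009) 1327.
\bibitem{CS} D. Coutand and S. Shkoller, Comm. Pure Appl. Math. {\bf 64} (2011) 328.
\bibitem{Kl} S. Klainerman, Comm. Pure Appl. Math. {\bf 38} (1985) 631.
\bibitem{Ta} D. Tataru, Trans. Amer. Math. Soc. {\bf 353} (2001) 795.
\bibitem{LM} P. G. LeFloch and Y. Ma, {\it The hyperboloidal foliation method}, arXiv:1411.4910.
\bibitem{Sh} J. Shatah, Comm. Pure Appl. Math. {\bf 38} (1985) 685.
\bibitem{DFX} J.-M. Delort, D. Fang and R. Xue, J. Funct. Anal. {\bf 211} (2004) 288.
\bibitem{Ho} L. H\"ormander, {\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997, Chapters 6 and 7.
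\bibitem{McK} H. P. McKean, J. Differential Geom. {\bf 4} (1970) 359.
\end{thebibliography}

\end{document}
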